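\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textnormal{(\alph{enumi})}}

\newcommand\C{\mathbf{C}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Rat{\mathbf{Q}}
\newcommand\I{\mathcal{I}}
\newcommand\sn[1]{\|#1\|_{\mathrm S}}
\newcommand\bn[1]{\|#1\|_{B_2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}

\begin{abstract}
  Let $N$ be a closed amenable normal subgroup of a second countable
  locally compact group $G$, and suppose that $G/N$ is weakly
  amenable. We show that $G$ is weakly amenable if and only if
  $L^\infty(N)$ has a mean invariant under translation by $N$ and
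  conjugation by $G$, and that the Cowling--Haagerup constant of $G$ is
  then at most that of $G/N$. Thus the obstruction found by Ozawa is the
  only one, whether or not the extension splits. In particular, weak
  amenability passes to arbitrary central extensions. These results
  follow from an inequality that holds for every closed normal subgroup.
\end{abstract}

\title{Weak Amenability of Extensions of Locally Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The purpose of this paper is to determine when an extension with amenable
kernel and weakly amenable quotient is weakly amenable. A locally compact
group $G$ is weakly amenable if the constant function $1$ can be
approximated, uniformly on compact sets, by compactly supported
Herz--Schur multipliers of uniformly bounded norm. The optimal bound is
the Cowling--Haagerup constant $\Lambda(G)$ of \cite{CH89}. Unlike
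amenability, the property is not stable under extensions. Haagerup showed
that it fails for $\Z^2\rtimes SL_2(\Z)$ \cite{Haa16}, and further
counterexamples arise from wreath products \cite{OP10,Oza12}. Ozawa
identified the common cause: if $G$ is weakly amenable and $N$ is a
closed amenable normal subgroup, then $L^\infty(N)$ has a mean that is
invariant under translation by $N$ and conjugation by $G$ \cite{Oza12}.

Less is known in the positive direction. If $N$ is compact, then
$\Lambda(G)=\Lambda(G/N)$ \cite{CH89}. If the extension splits, then a
mean as above says that the complement is co-amenable, and the results of
\cite{Jol15} apply. Neither argument covers a central extension with
noncompact kernel, although the mean obviously exists in that case. The
universal cover of $SU(n,1)$ required a separate analysis by Hansen
\cite{Han90}, and the structure theorems for Lie groups in
\cite{CDSW05,Knu16} come with global hypotheses, such as finiteness of
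the center of a Levi subgroup or simple connectedness. To our knowledge,
the literature leaves open even whether weak amenability passes to
central extensions.

Our main result is the converse of Ozawa's theorem. If $G/N$ is weakly
amenable and $N$ carries a mean as above, then
\[
  \Lambda(G)\le\Lambda(G/N).
\]
So, for an amenable kernel and a weakly amenable quotient, weak
amenability depends only on the action of $G$ on $N$ and not on the
cocycle that defines the extension. The reason is that the multiplier
norm of a function with compact support modulo $N$ can be computed, up to
a small error, over one compact subset of $G/N$. The cocycle is bounded
over that set, so a sufficiently invariant function on $N$ does not
detect it.

In Section~\ref{sec:ext} we carry this out for an arbitrary closed normal
subgroup $N$. Our first theorem (Theorem~\ref{thm-ext}) bounds
$\Lambda(G)$ by the product of $\Lambda(G/N)$ and an equivariant version
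of $\Lambda(N)$. When $\Lambda(G/N)=1$, this gives a necessary and
sufficient condition for $\Lambda(G)=1$ with no amenability hypothesis
(Corollary~\ref{cor-one}).

In Section~\ref{sec:amen} we take $N$ to be amenable and obtain the
characterization described above (Theorem~\ref{thm-main}). For a countable
group $G$ whose quotient by the amenable radical is weakly amenable, it
says that $G$ is weakly amenable exactly when the amenable radical equals
the inner radical of Tucker-Drob \cite{TD20}. All of our results assume
that the quotient is weakly amenable. We do not know whether that follows
from weak amenability of $G$ when $N$ is amenable; see
Remark~\ref{rem-reverse}.

Section~\ref{sec:ex} contains applications. We consider central
extensions, then extensions with a nonamenable kernel and an amenable
outer action, and then linear groups, for which the criterion becomes
algebraic. We finish with two families of extensions with locally finite
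kernels.

\section{Preliminaries}\label{sec:prelim}

All locally compact groups in this paper are second countable and
Hausdorff, and integrals over groups are taken with respect to left Haar
measure. In this section we fix notation and state the results from the
literature on which our main theorems depend.

\subsection{Schur multipliers}

Let $k:X\times Y\to\C$ be a kernel on a product of two sets. Its
\emph{Schur norm} $\sn k\in[0,\infty]$ is the least $c$ such that
\begin{equation}\label{eq:schur}
  \Bigl|\sum_{x,y}k(x,y)T_{xy}a_xb_y\Bigr|\le c\,\|T\|\,\|a\|_2\|b\|_2
\end{equation}
for all finitely supported matrices $T$ and vectors $a$ and $b$, where
$\|T\|$ is the operator norm. By \cite[Theorem~5.1]{Pis01}, $\sn k\le c$
if and only if there are maps $\xi$ and $\eta$ from $X$ and $Y$ into a
Hilbert space such that
\begin{equation}\label{eq:fact}
  k(x,y)=\langle\xi(x),\eta(y)\rangle\quad\text{and}\quad
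  \|\xi(x)\|,\|\eta(y)\|\le c^{1/2}.
\end{equation}
We use the following consequences freely. The Schur norm dominates the
supremum norm, and it is submultiplicative for pointwise products. It
does not increase when $k$ is composed with maps $X'\to X$ and $Y'\to Y$,
and it is unchanged by extension by zero. If $k$ is supported on a union
of rectangles $X_i\times Y_i$, where the $X_i$ are pairwise disjoint and
so are the $Y_i$, then $\sn k$ is the supremum of the norms of its
restrictions to these rectangles.

\begin{lemma}\label{lem-avg}
  Let $k$ be a bounded measurable kernel on a product $X\times Y$ of
  measurable spaces. Let $(\nu_i)_{i\in I}$ and $(\nu'_j)_{j\in J}$ be
  families of positive measures on $X$ and $Y$, each of mass at most $m$.
  Then the kernel $(i,j)\mapsto\iint k\,d\nu_i\,d\nu'_j$ has Schur norm
  at most $m^2\sn k$.
\end{lemma}

\begin{proof}
  We may assume that $I$ and $J$ are finite. After discarding zero
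  measures and rescaling rows and columns, we may also assume that all
  the measures are probability measures and $m=1$. Choose independent
  random points $x_i$ and $y_j$ with laws $\nu_i$ and $\nu_j'$. The
  random matrix $(k(x_i,y_j))$ always has Schur norm at most $\sn k$, and
  its expectation is the kernel in question.
\end{proof}

\subsection{Weak amenability}

The \emph{Herz--Schur norm} $\bn\phi$ of a continuous function $\phi$ on
$G$ is the Schur norm of $(x,y)\mapsto\phi(x^{-1}y)$. It equals the
completely bounded norm of $\phi$ as a multiplier of the Fourier algebra
$A(G)$ \cite{BF84}. The constant $\Lambda(G)\in[1,\infty]$ is the infimum
of those $C$ for which there is a net $(\phi_i)$ in $C_c(G)$ such that
$\bn{\phi_i}\le C$ and $\phi_i\to1$ uniformly on compact sets. The group
is \emph{weakly amenable} if $\Lambda(G)<\infty$.

The definition in \cite{CH89} uses $A(G)$ in place of $C_c(G)$. The two
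agree: $A(G)\cap C_c(G)$ is dense in $A(G)$, whose norm dominates
$\bn\cdot$, and convolution with a probability density in $C_c(G)$ maps
$C_c(G)$ into $A(G)$ without increasing $\bn\cdot$. Restricting
multipliers shows that $\Lambda(H)\le\Lambda(G)$ for every closed
subgroup $H$.

\subsection{Property A}

A weakly amenable group has the approximation property \cite{HK94}. A
locally compact group with the approximation property is exact
\cite{Suz21}, and an exact group is amenable at infinity \cite{BCL17}.
The last condition is equivalent to property~A, which can be expressed in
terms of unit vectors in $L^2$ \cite{DL15}. Together these results give
the following.

\begin{thm}\label{thm-A}
  Let $Q$ be a weakly amenable locally compact group. For every compact
  $K\subset Q$ and every $\delta>0$, there are a compact set
  $L_0\subset Q$ and unit vectors $\zeta_s\in L^2(Q)$, $s\in Q$, such
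  that $\zeta_s$ vanishes off $sL_0$ and
  $\|\zeta_s-\zeta_t\|_2\le\delta$ whenever $s^{-1}t\in K$.
\end{thm}

\subsection{Invariant means}\label{sec:means}

Let $N$ be a closed normal subgroup of $G$, and let $q:G\to G/N$ be the
quotient map. For a closed subgroup $H$ of $G$, put
\[
  P_H=\{\,(u,v)\in H\times H:q(u)=q(v)\,\}.
\]
The group $P_G\cong N\rtimes G$ acts transitively on $N$ by
$(u,v)\cdot z=uzv^{-1}$, and each of its elements multiplies Haar measure
by a constant. We call $N$ \emph{amenably embedded} in $G$ if
$L^\infty(N)$ has a $P_G$-invariant mean. This is the same as a mean
invariant under left translation by $N$ and conjugation by $G$, so it
forces $N$ to be amenable.

Let $\pi$ be the quasi-regular representation of $P_G$ on $L^2(N)$. Then
$z\mapsto\pi(z,e)$ is the left regular representation $\lambda$ of $N$.
By Eymard's characterization of amenable homogeneous spaces \cite{Eym72},
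$N$ is amenably embedded if and only if there is a net of unit vectors
$\xi_i\in L^2(N)$ such that
\begin{equation}\label{eq:reiter}
  \|\pi(u,v)\xi_i-\xi_i\|_2\to0
  \quad\text{uniformly on compact subsets of $P_G$.}
\end{equation}
In this terminology, \cite[Theorem~A]{Oza12} reads as follows.

\begin{thm}[Ozawa]\label{thm-ozawa}
  Every closed amenable normal subgroup of a weakly amenable locally
  compact group is amenably embedded.
\end{thm}

\section{Extensions of weakly amenable groups}\label{sec:ext}

Throughout this section we fix an extension of locally compact groups
\begin{equation}\label{eq:ext}
  1\longrightarrow N\longrightarrow G\xrightarrow{\ q\ }Q
  \longrightarrow1
\end{equation}
in which $Q$ is weakly amenable. We write $\mu$ for Haar measure on $Q$,
and we normalize the Haar measures so that
\begin{equation}\label{eq:weil}
  \int_GF(g)\,dg=\int_Q\int_NF(gn)\,dn\,d\mu(q(g)).
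\end{equation}
For a kernel $k$ on $G\times G$ and a compact set $L\subset Q$, let
$\|k\|_L$ be the supremum over $t\in Q$ of the Schur norms of the
restrictions of $k$ to $q^{-1}(tL)\times q^{-1}(tL)$. We say that $k$ has
\emph{propagation in} $S\subset Q$ if $k(x,y)=0$ whenever
$q(x^{-1}y)\notin S$.

It is essential in the next lemma that $L$ depends only on $S$ and
$\epsilon$, and not on the behavior of $k$ along $N$.

\begin{lemma}\label{lem-local}
  For every compact $S\subset Q$ and every $\epsilon>0$, there is a
  compact $L\subset Q$ such that
  \[
    \sn k\le(1+\epsilon)\|k\|_L
  \]
  for every kernel $k$ on $G\times G$ with propagation in $S$.
\end{lemma}

\begin{proof}
  We may assume that $e\in S$. Fix a compact symmetric neighborhood $V$
  of $e$ in $Q$, and put $K=V^2S$. Choose a maximal family $(t_i)$ in $Q$
  for which the sets $t_iV$ are pairwise disjoint. This family is
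  countable, and the sets $t_iV^2$ cover $Q$. So we can partition $Q$
  into sets $R_i\subset t_iV^2\subset t_iK$.

  If $t_jK$ meets $t_iK$, then $t_jV\subset t_iKK^{-1}V$. For fixed $i$,
  this holds for at most $m=\lfloor\mu(KK^{-1}V)/\mu(V)\rfloor$ indices
  $j$, including $j=i$. Hence we can color the indices with $m$ colors so
  that the sets $t_iK$ of any one color are pairwise disjoint.

  Apply Theorem~\ref{thm-A} to $K$ and $\delta=\epsilon/(2m)$, and put
  \[
    L=K\cup L_0^{-1}\quad\text{and}\quad
    \kappa(x,y)=\langle\zeta_{q(x)},\zeta_{q(y)}\rangle .
  \]
  We estimate $k\kappa$ and $k(1-\kappa)$ separately.

  Take $T$, $a$, and $b$ as in \eqref{eq:schur}. For $t\in Q$, put
  $a^t_x=\zeta_{q(x)}(t)a_x$ and $b^t_y=\overline{\zeta_{q(y)}(t)}b_y$.
  These vectors are supported in $q^{-1}(tL_0^{-1})$. Therefore
  \begin{align*}
    \Bigl|\sum_{x,y}k(x,y)\kappa(x,y)T_{xy}a_xb_y\Bigr|
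    &\le\int_Q\Bigl|\sum_{x,y}k(x,y)T_{xy}a^t_xb^t_y\Bigr|\,d\mu(t)\\
    &\le\|k\|_L\|T\|\int_Q\|a^t\|_2\|b^t\|_2\,d\mu(t)\\
    &\le\|k\|_L\|T\|\,\|a\|_2\|b\|_2,
  \end{align*}
  where the last step uses the Cauchy--Schwarz inequality and
  $\|\zeta_s\|_2=1$. Thus $\sn{k\kappa}\le\|k\|_L$.

  Since $k$ has propagation in $S$, it is supported on the union of the
  disjoint rectangles $q^{-1}(R_i)\times q^{-1}(t_iK)$. On the $i$th
  rectangle, $k$ has Schur norm at most $\|k\|_L$, and
  \[
    \kappa(x,y)-1=\langle\zeta_{q(x)}-\zeta_{t_i},\zeta_{q(y)}\rangle
    +\langle\zeta_{t_i},\zeta_{q(y)}-\zeta_{t_i}\rangle
  \]
  has Schur norm at most $2\delta$. Rectangles of the same color have no
  rows or columns in common. So each color contributes at most
  $2\delta\|k\|_L$ to the norm of $k(1-\kappa)$, and
  $\sn{k(1-\kappa)}\le2m\delta\|k\|_L=\epsilon\|k\|_L$.
\end{proof}

\begin{remark}
  Lemma~\ref{lem-local} is a version for Schur norms of the operator norm
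  localization property of \cite{CTWY08}. Sako showed that the latter is
  equivalent to property~A for metric spaces of bounded geometry
  \cite{Sak14}, and cutting a kernel down by $\kappa$ is a standard
  device in that setting.
\end{remark}

If $Q$ is not discrete, then a kernel on $q^{-1}(L)\times q^{-1}(L)$ can
have small norm on every product of two fibres without having small norm.
We deal with this by smoothing. Fix a probability density $w\in C_c(G)$.
Put $W=\supp w$ and $c_w=\sup_{g\in G}\int_Nw(gn)\,dn<\infty$. For a
bounded Borel kernel $k$ on $G\times G$, define
\[
  k^w(x,y)=\int_G\int_Gk(xa,yb)w(a)w(b)\,da\,db .
\]

\begin{lemma}\label{lem-smooth}
  Let $k$ be a bounded Borel kernel on $G\times G$.
  \begin{enumerate}
  \item We have $\sn{k^w}\le\sn k$.
  \item Suppose that $k$ vanishes off $q^{-1}(L)\times q^{-1}(L)$ for a
    compact set $L\subset Q$, and that its restriction to each
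    $q^{-1}(s)\times q^{-1}(t)$ has Schur norm at most $\delta$. Then
    $\sn{k^w}\le c_w^2\,\mu(L)^2\delta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\nu_x$ be the probability measure $w(x^{-1}g)\,dg$. Then
  $k^w(x,y)=\iint k\,d\nu_x\,d\nu_y$, so (a) follows from
  Lemma~\ref{lem-avg}.

  For (b), use \eqref{eq:weil} to write $\nu_x=\int_Q\nu_{x,s}\,d\mu(s)$,
  where $\nu_{x,s}$ is a measure on $q^{-1}(s)$ of mass at most $c_w$.
  Then
  \[
    k^w(x,y)=\int_L\int_L\Bigl(\iint k\,d\nu_{x,s}\,d\nu_{y,t}\Bigr)
    \,d\mu(s)\,d\mu(t).
  \]
  For fixed $s$ and $t$, the expression in parentheses is a kernel in
  $(x,y)$ of Schur norm at most $c_w^2\delta$ by Lemma~\ref{lem-avg}. Now
  integrate \eqref{eq:schur} over $s$ and $t$.
\end{proof}

We can now define the equivariant constant. Let $H$ be a closed subgroup
of $G$ with $q(H)=Q$. The choice $H=G$ is always available and is the
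main case. For a function $f$ on $N$ and $(u,v)\in P_H$, put
\[
  f^{u,v}(z)=f(u^{-1}zv).
\]
Let $\Lambda(N;H)\in[1,\infty]$ be the infimum of those $C$ for which
there is a net $(f_i)$ in $C_c(N)$ such that $\bn{f_i}\le C$, such that
$f_i\to1$ uniformly on compact subsets of $N$, and such that
\begin{equation}\label{eq:inv}
  \bn{f_i^{u,v}-f_i}\to0
  \quad\text{uniformly on compact subsets of $P_H$.}
\end{equation}

\begin{thm}\label{thm-ext}
  Consider an extension \eqref{eq:ext} with $Q$ weakly amenable, and let
  $H$ be a closed subgroup of $G$ with $q(H)=Q$. Then
  \[
    \Lambda(G)\le\Lambda(N;H)\,\Lambda(Q).
  \]
\end{thm}

\begin{remark}\label{rem-T}
  The usual way to prove such an inequality is to multiply $\phi\circ q$,
  for a multiplier $\phi$ on $Q$, by a second multiplier on $G$ that
  decays along $N$. When $\Lambda(N;H)=1$, one would like the second
  factor to be positive definite. If $N$ is noncompact and $(G,N)$ has
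  relative property~(T), then there is no such factor, and this can
  happen even for central $N$. The function in \eqref{eq:Phi} below is
  also a product, but we never estimate its second factor on all of $G$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm-ext}]
  We may assume that $\Lambda(N;H)$ is finite. Fix $C>\Lambda(N;H)$ and
  $D>\Lambda(Q)$, a compact set $K\subset G$, and $0<\epsilon<1$. We
  construct $\Psi\in C_c(G)$ such that $|\Psi-1|\le3\epsilon$ on $K$ and
  $\bn\Psi\le(1+\epsilon)(CD+\epsilon)$.

  By the open mapping theorem, $q$ identifies $Q$ with $H/(H\cap N)$.
  Hence \cite[Lemma~1.1]{Mac52} provides a Borel section $\sigma:Q\to H$
  of $q$ that takes compact sets to relatively compact sets. We make
  three choices, in the following order.

  First put $K'=W^{-1}KW$, and choose $\phi\in C_c(Q)$ with $\bn\phi\le D$
  and $|\phi-1|\le\epsilon$ on $q(K')$.

  Next let $L$ be the compact set given by Lemma~\ref{lem-local} for
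  $\epsilon$ and
  \[
    S=q(W)(\supp\phi)\,q(W)^{-1}.
  \]
  Put $L'=Lq(W)$, and choose $\delta>0$ such that
  $c_w^2\mu(L')^2D\delta\le\epsilon$. For $s,t\in Q$, put
  \[
    u(s,t)=\sigma(s)\sigma(s^{-1}t).
  \]
  The pairs $(u(s,t),\sigma(t))$ with $s,t\in L'$ lie in a compact subset
  of $P_H$. Likewise, the elements $\sigma(q(g))^{-1}g$ with $g\in K'$
  lie in a compact subset of $N$.

  We can therefore choose, finally, $f\in C_c(N)$ with $\bn f\le C$ such
  that
  \begin{align}
    \bigl|f\bigl(\sigma(q(g))^{-1}g\bigr)-1\bigr|&\le\epsilon
      &&\text{for all $g\in K'$, and}\label{eq:f1}\\
    \bn{f^{u(s,t),\sigma(t)}-f}&\le\delta
      &&\text{for all $s,t\in L'$.}\label{eq:f2}
  \end{align}

  Define
  \begin{equation}\label{eq:Phi}
    \Phi(g)=\phi(q(g))\,f\bigl(\sigma(q(g))^{-1}g\bigr)
  \end{equation}
  and
  \[
    \Psi(g)=\int_G\int_G\Phi(a^{-1}gb)w(a)w(b)\,da\,db .
  \]
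  The function $\Phi$ is bounded and Borel, and it vanishes off the
  relatively compact set $\sigma(\supp\phi)\supp f$. Hence
  $\Psi\in C_c(G)$. By \eqref{eq:f1} and the choice of $\phi$, we have
  $|\Phi-1|\le3\epsilon$ on $K'$. So $|\Psi-1|\le3\epsilon$ on $K$.

  It remains to estimate $\bn\Psi$. The kernel $\Psi(x^{-1}y)$ has
  propagation in $S$ and is invariant under simultaneous left translation
  of $x$ and $y$. By Lemma~\ref{lem-local}, it is enough to show that its
  restriction to $q^{-1}(L)\times q^{-1}(L)$ has Schur norm at most
  $CD+\epsilon$.

  For $x\in G$, put $n(x)=x\,\sigma(q(x))^{-1}\in N$. If $q(x)=s$ and
  $q(y)=t$, then
  \[
    \sigma(s^{-1}t)^{-1}x^{-1}y=u(s,t)^{-1}\,n(x)^{-1}n(y)\,\sigma(t),
  \]
  and consequently
  \begin{equation}\label{eq:fibre}
    \Phi(x^{-1}y)=\phi(s^{-1}t)\,
    f^{u(s,t),\sigma(t)}\bigl(n(x)^{-1}n(y)\bigr).
  \end{equation}
  Define Borel kernels $k$ and $k_0$ on $q^{-1}(L')\times q^{-1}(L')$ by
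  \[
    k(x,y)=\Phi(x^{-1}y)\quad\text{and}\quad
    k_0(x,y)=\phi\bigl(q(x)^{-1}q(y)\bigr)\,f\bigl(n(x)^{-1}n(y)\bigr),
  \]
  and extend them by zero to $G\times G$. The kernel $k_0$ is the product
  of a kernel pulled back from $Q$ and a kernel pulled back from $N$. So
  Lemma~\ref{lem-smooth}(a) gives
  \[
    \sn{k_0^w}\le\sn{k_0}\le\bn\phi\bn f\le CD.
  \]
  By \eqref{eq:f2} and \eqref{eq:fibre}, the restriction of $k-k_0$ to
  any $q^{-1}(s)\times q^{-1}(t)$ has Schur norm at most
  $|\phi(s^{-1}t)|\delta\le D\delta$. So Lemma~\ref{lem-smooth}(b) gives
  \[
    \sn{(k-k_0)^w}\le c_w^2\mu(L')^2D\delta\le\epsilon .
  \]
  If $x,y\in q^{-1}(L)$, then $xW$ and $yW$ are contained in
  $q^{-1}(L')$, and hence $\Psi(x^{-1}y)=k^w(x,y)$. Since
  $\sn{k^w}\le CD+\epsilon$, the proof is complete.
\end{proof}

For the constant $1$, the sufficient condition in Theorem~\ref{thm-ext}
is also necessary.

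\begin{cor}\label{cor-one}
  Let $N$ be any closed normal subgroup of $G$ with $\Lambda(G/N)=1$.
  Then $\Lambda(G)=1$ if and only if $\Lambda(N;G)=1$.
\end{cor}

\begin{proof}
  One implication is Theorem~\ref{thm-ext}. For the other, suppose that
  $\Lambda(G)=1$. Let $K\subset G$ be compact and symmetric with
  $e\in K$, and let $\epsilon>0$. After rescaling a multiplier of norm
  close to $1$, we find $\phi\in C_c(G)$ with $\bn\phi\le1$ and
  $|\phi-1|\le\epsilon^2/2$ on $K$. Write
  $\phi(x^{-1}y)=\langle\xi(x),\eta(y)\rangle$ as in \eqref{eq:fact},
  with $c=1$. If $x^{-1}y\in K$, then
  \[
    \|\xi(x)-\eta(y)\|^2\le2-2\operatorname{Re}\phi(x^{-1}y)
    \le\epsilon^2.
  \]
  Hence $\|\xi(xu)-\xi(x)\|\le2\epsilon$ and
  $\|\eta(yv)-\eta(y)\|\le2\epsilon$ for all $x,y\in G$ and $u,v\in K$.
  Since $\phi(u^{-1}x^{-1}yv)=\langle\xi(xu),\eta(yv)\rangle$, the
  restriction $f$ of $\phi$ to $N$ satisfies $\bn{f^{u,v}-f}\le4\epsilon$
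  for all $(u,v)\in P_G\cap(K\times K)$. Thus $\Lambda(N;G)=1$.
\end{proof}

\section{The amenable case}\label{sec:amen}

We now suppose that $N$ is amenable. In this case the functions required
by \eqref{eq:inv} come from an invariant mean.

\subsection{The characterization}

\begin{prop}\label{prop-mean}
  If $N$ is amenably embedded in $G$, then $\Lambda(N;G)=1$.
\end{prop}

\begin{proof}
  Choose unit vectors $\xi_i$ as in \eqref{eq:reiter}. By density, we may
  assume that they belong to $C_c(N)$. Put
  $f_i(z)=\langle\lambda(z)\xi_i,\xi_i\rangle$. Then $f_i\in C_c(N)$, we
  have $\bn{f_i}\le1$, and $f_i\to1$ uniformly on compact sets. In the
  group $P_G$ we have $(u^{-1}zv,e)=(u,v)^{-1}(z,e)(v,v)$. Therefore
  \[
    f_i^{u,v}(z)=\langle\lambda(z)\pi(v,v)\xi_i,\pi(u,v)\xi_i\rangle .
  \]
  A coefficient $\langle\lambda(\cdot)\xi,\eta\rangle$ has Herz--Schur
  norm at most $\|\xi\|_2\|\eta\|_2$. It follows that
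  \[
    \bn{f_i^{u,v}-f_i}\le\|\pi(v,v)\xi_i-\xi_i\|_2
    +\|\pi(u,v)\xi_i-\xi_i\|_2,
  \]
  which gives \eqref{eq:inv}.
\end{proof}

Combining this with Theorems \ref{thm-ozawa} and~\ref{thm-ext} yields our
main result.

\begin{thm}\label{thm-main}
  Let $N$ be a closed amenable normal subgroup of a second countable
  locally compact group $G$, and suppose that $G/N$ is weakly amenable.
  Then the following are equivalent.
  \begin{enumerate}
  \item $G$ is weakly amenable.
  \item $L^\infty(N)$ has a mean that is invariant under translation by
    $N$ and conjugation by $G$.
  \item $\Lambda(G)\le\Lambda(G/N)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Theorem~\ref{thm-ozawa} says that (a) implies (b). If (b) holds, then
  $\Lambda(N;G)=1$ by Proposition~\ref{prop-mean}, and (c) follows from
  Theorem~\ref{thm-ext}. Finally, (c) implies (a) because $\Lambda(G/N)$
  is finite.
\end{proof}

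\begin{cor}\label{cor-central}
  Let $N$ be a closed amenable normal subgroup of $G$. Suppose that an
  amenable locally compact group $A$ acts continuously on $N$ by
  automorphisms, and that conjugation by each element of $G$ agrees on
  $N$ with the action of some element of $A$. Then $N$ is amenably
  embedded, and $\Lambda(G)\le\Lambda(G/N)$. In particular,
  \[
    \Lambda(G)\le\Lambda(G/Z)
  \]
  for every closed central subgroup $Z$ of $G$.
\end{cor}

\begin{proof}
  The group $N\rtimes A$ is amenable, and $N=(N\rtimes A)/A$. An
  invariant mean on $L^\infty(N\rtimes A)$ restricts to an
  $(N\rtimes A)$-invariant mean on $L^\infty(N)$, so $N$ is amenably
  embedded. The inequality is vacuous if $\Lambda(G/N)=\infty$, and
  otherwise it follows from Theorem~\ref{thm-main}. For a central
  subgroup, take $A$ to be trivial.
\end{proof}

\begin{remark}\label{rem-split}
  The split case of Theorem~\ref{thm-main} does not require
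  Lemma~\ref{lem-local}, and it is essentially contained in \cite{Jol15}.
  Indeed, if the section $\sigma$ is a continuous homomorphism, then
  $g\mapsto\pi(g,\sigma(q(g)))$ is a unitary representation of $G$. Its
  coefficients extend the functions $f_i$ to positive definite functions
  on $G$ that converge to $1$. As explained in Remark~\ref{rem-T}, such
  extensions need not exist in general.
\end{remark}

\begin{remark}\label{rem-reverse}
  Equality holds in Theorem~\ref{thm-main}(c) if $\Lambda(G/N)=1$, if the
  extension splits, or if $N$ is compact. We have not been able to decide
  whether it always holds. Nor do we know whether the quotient of a
  weakly amenable group by a central subgroup must be weakly amenable.
\end{remark}

\subsection{The inner radical}

Let $G$ be a countable group, and let $\Rad(G)$ be its largest amenable
normal subgroup. The subgroup $\I(G)$ generated by the amenably embedded
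normal subgroups is the \emph{inner radical} studied by Tucker-Drob
\cite{TD20}. We include a proof of the basic properties that we need.

\begin{lemma}\label{lem-rad}
  Let $G$ be a countable group.
  \begin{enumerate}
  \item Let $N_1\subset N_2$ be normal subgroups. If $N_1$ is amenably
    embedded in $G$ and $N_2/N_1$ is amenably embedded in $G/N_1$, then
    $N_2$ is amenably embedded in $G$.
  \item The subgroup $\I(G)$ is amenably embedded, and $G/\I(G)$ has no
    nontrivial finite conjugacy classes.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $m_1$ and $m_2$ be invariant means on $N_1$ and $N_2/N_1$. For
  $F\in\ell^\infty(N_2)$, put $\bar F(zN_1)=m_1(n\mapsto F(zn))$. This is
  well defined by translation invariance of $m_1$. The map
  $F\mapsto\bar F$ commutes with left translations by $N_2$, and it
  commutes with conjugation by $G$ because $m_1$ is conjugation
  invariant. So $F\mapsto m_2(\bar F)$ is the required mean.

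  (b) Pushing means forward shows that the image of an amenably embedded
  subgroup in a quotient of $G$ is amenably embedded. By (a), the product
  of two amenably embedded subgroups is therefore amenably embedded.
  Directed unions are handled by taking a weak$^*$ cluster point of the
  means. Thus $\I(G)$ is amenably embedded, and (a) shows that
  $G/\I(G)$ has trivial inner radical. Finally, a finite conjugacy class
  generates a virtually abelian normal subgroup on which the ambient
  group acts through a finite group. Such a subgroup is amenably embedded
  by Corollary~\ref{cor-central}.
\end{proof}

\begin{cor}\label{cor-rad}
  Let $G$ be a countable group. Then $\Lambda(G)\le\Lambda(G/\I(G))$. If
  $G/\Rad(G)$ is weakly amenable, then $G$ is weakly amenable if and only
  if $\I(G)=\Rad(G)$.
\end{cor}

\begin{proof}
  Apply Theorem~\ref{thm-main} to $\I(G)$ and to $\Rad(G)$, using
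  Lemma~\ref{lem-rad}(b).
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Central extensions}

Corollary~\ref{cor-central} places no restriction on the central subgroup
or on the cohomology class of the extension. In particular, the class
need not be bounded.

\begin{example}
  The group $SU(n,1)$ has Cowling--Haagerup constant $1$ (see
  \cite{CH89}). So every locally compact central extension of $SU(n,1)$
  has constant $1$. For the universal cover, this recovers Hansen's
  theorem \cite{Han90} without any harmonic analysis on the cover.
\end{example}

\begin{example}
  Hyperbolic groups are weakly amenable \cite{Oza08}. Hence so is every
  countable group $G$ such that $G/Z_r(G)$ is hyperbolic for some term
  $Z_r(G)$ of the upper central series. This includes the universal
  central extension $G$ of a perfect hyperbolic group $Q$ with
  property~(T). In that case $G$ has property~(T) by a theorem of Serre
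  \cite[Theorem~1.7.11]{BHV08}. So if $H_2(Q,\Z)$ is infinite, we are in
  the situation of Remark~\ref{rem-T}.
\end{example}

\subsection{Amenable outer actions}

Theorem~\ref{thm-ext} is also useful when the kernel is not amenable.
Here we take advantage of the freedom to choose $H$.

\begin{prop}\label{prop-out}
  Let $N$ be a normal subgroup of a countable group $G$. If the image of
  $G$ in $\Out(N)$ is amenable, then
  $\Lambda(G)\le\Lambda(N)\Lambda(G/N)$.
\end{prop}

\begin{proof}
  We may assume that the right-hand side is finite. Let $H$ be the
  centralizer of $N$ in $G$, and put $G_0=NH$. Then $Z=H\cap N$ is the
  center of $N$. For $(u,v)\in P_H$, we have $c=u^{-1}v\in Z$ and
  $f^{u,v}(z)=f(zc)$. Given $\phi\in C_c(N)$ and a nonempty finite set
  $F\subset Z$, put $f(z)=|F|^{-1}\sum_{a\in F}\phi(za)$. Then
  \[
    \bn f\le\bn\phi\quad\text{and}\quad
    \bn{f^{u,v}-f}\le\frac{|cF\mathbin\triangle F|}{|F|}\,\bn\phi .
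  \]
  Choosing first a F\o lner set $F$ and then $\phi$, we see that
  $\Lambda(N;H)\le\Lambda(N)$. Theorem~\ref{thm-ext} now gives
  \[
    \Lambda(G_0)\le\Lambda(N)\Lambda(G_0/N)\le\Lambda(N)\Lambda(G/N).
  \]

  The quotient $A=G/G_0$ is the image of $G$ in $\Out(N)$, so it is
  amenable. That $\Lambda(G)\le\Lambda(G_0)$ in this situation is known
  (cf.\ \cite{Jol15}), and we recall the argument. Write
  $g\mapsto\bar g$ for the quotient map, choose a section $\tau:A\to G$,
  and put $\alpha(t,g)=\tau(t)g\tau(t\bar g)^{-1}\in G_0$. For a nonempty
  finite set $F\subset A$ and $\phi\in C_c(G_0)$, the function
  \[
    \Phi(g)=\frac1{|F|}\sum_{t\in F\cap F\bar g^{-1}}\phi(\alpha(t,g))
  \]
  has finite support and satisfies
  \[
    \Phi(x^{-1}y)=\frac1{|F|}\sum_{t\in A}1_F(t\bar x)1_F(t\bar y)\,
    \phi\bigl(\alpha(t,x)^{-1}\alpha(t,y)\bigr).
  \]
  Taking the direct sum over $t$ of a factorization \eqref{eq:fact} for
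  $\phi$ shows that $\bn\Phi\le\bn\phi$. Choosing first a right F\o lner
  set $F$ and then $\phi$ makes $\Phi$ close to $1$ on any given finite
  set.
\end{proof}

\subsection{Linear groups}

Let $G$ be a countable subgroup of $GL_d(k)$, where $k$ is an
algebraically closed field, and let $N$ be an amenable normal subgroup.
Let $N_0$ be the intersection of $N$ with the identity component of its
Zariski closure. Then $N_0$ is normal in $G$ and has finite index in $N$,
and it has no proper Zariski closed subgroup of finite index. We write
$C_G(N_0)$ for its centralizer. The use of chains of centralizers in the
next proof follows the analysis of the inner radical of a linear group in
\cite{TD20}.

\begin{prop}\label{prop-linear}
  With this notation, $N$ is amenably embedded in $G$ if and only if
  $G/C_G(N_0)$ is amenable. Consequently, if $G/N$ is weakly amenable,
  then $G$ is weakly amenable if and only if $G/C_G(N_0)$ is amenable.
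\end{prop}

\begin{proof}
  If $G/C_G(N_0)$ is amenable, then $N_0$ is amenably embedded by
  Corollary~\ref{cor-central}. So is $N$, by Lemma~\ref{lem-rad}(a).

  Conversely, suppose that $N$ is amenably embedded. Restricting and
  normalizing gives a mean $m$ on $N_0$ that is invariant under
  translation and under conjugation by $G$. It gives mass zero to every
  subgroup of infinite index. Put $r=d^2$, and let $m_r$ be the mean on
  $N_0^r$ obtained by applying $m$ first in the last variable, then in
  the previous one, and so on. It is invariant under simultaneous
  conjugation by $G$.

  For $(n_1,\dots,n_r)\in N_0^r$ and $0\le j\le r$, let
  $E_j\subset M_d(k)$ be the commutant of $\{n_1,\dots,n_j\}$. Let $E$ be
  the commutant of $N_0$. If $n_1,\dots,n_j$ are fixed and $E_j\ne E$,
  then the elements $n_{j+1}$ for which $E_{j+1}=E_j$ form a proper
  Zariski closed subgroup of $N_0$, and hence an $m$-null set. So, off an
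  $m_r$-null set, the dimensions of the $E_j$ decrease strictly until
  $E_j=E$. It follows that the set of tuples with $E_r=E$ has mass $1$.
  The group $G/C_G(N_0)$ acts freely on this set and preserves a mean on
  it, so it is amenable.

  The last assertion now follows from Theorem~\ref{thm-main}.
\end{proof}

\begin{example}
  Let $Q$ be a countable weakly amenable group, and let
  $\rho:Q\to GL_d(\Z)$ be a homomorphism. Let $G$ be any extension with
  kernel $\Z^d$ and quotient $Q$ that induces $\rho$. Whether $\Z^d$ is
  amenably embedded depends only on $\rho(Q)$, so we can apply
  Proposition~\ref{prop-linear} to
  $\Z^d\rtimes\rho(Q)\subset GL_{d+1}(\Rat)$. We conclude that $G$ is
  weakly amenable if and only if $\rho(Q)$ is amenable, regardless of the
  class of the extension in $H^2(Q,\Z^d)$.
\end{example}

\subsection{Locally finite kernels}

In our last two examples, the group of automorphisms that $G$ induces on
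the kernel need not be amenable.

\begin{example}
  Let a countable weakly amenable group $Q$ act on a countable set $X$,
  and let $N=\bigoplus_X\Z/2\Z$ be the permutation module. The affine
  action of $N\rtimes Q$ on $N$ has an invariant mean if and only if the
  action of $Q$ on $X$ is extensively amenable \cite{JMMS18}. By
  Theorem~\ref{thm-main}, an extension of $Q$ with kernel the module $N$,
  split or not, is weakly amenable exactly when the action on $X$ is
  extensively amenable.
\end{example}

\begin{example}
  Let $Q$ be a finitely generated group that is the limit, in the space
  of marked groups, of finite groups $Q_n$. Let $G\subset\prod_nQ_n$ be
  generated by the diagonal copies of the marked generators. Then $G$ is
  residually finite, and it maps onto $Q$ with kernel
  $N=G\cap\bigoplus_nQ_n$. This kernel is an increasing union of finite
  normal subgroups of $G$, and any cluster point of the uniform measures
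  on these subgroups shows that $N$ is amenably embedded. Hence
  $\Lambda(G)\le\Lambda(Q)$. So if $Q$ is weakly amenable, then it is the
  quotient of a finitely generated, residually finite, weakly amenable
  group by a locally finite normal subgroup.
\end{example}

\end{document}
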